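\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wi}{\mathtt{i}}
\newcommand{\wj}{\mathtt{j}}
\newcommand{\wu}{\mathtt{u}}
\newcommand{\wv}{\mathtt{v}}
\newcommand{\ww}{\mathtt{w}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\tA}{t_{\mathrm{A}}}
\newcommand{\tB}{t_{\mathrm{B}}}
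\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimB}{dim_B}
\DeclareMathOperator{\dimuB}{\overline{dim}_B}
\DeclareMathOperator{\dimA}{dim_A}
\DeclareMathOperator{\Tan}{Tan}

\title[Tangents and slices of carpets]{Tangents and slices of self-affine carpets:\\ short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the results of Käenmäki and Rutar on tangents and pointwise Assouad dimension of planar self-affine carpets.
Their main theorem makes four assertions about Gatzouras--Lalley carpets, and we prove three of them as stated.
The remaining one says that every level set of the pointwise Assouad dimension has full Hausdorff dimension.
We show that this is false, already for a Bedford--McMullen carpet with five maps, and we replace it by an exact formula for the dimension of each level set.
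We also give a direct construction of a Barański carpet whose points of maximal pointwise Assouad dimension do not have full Hausdorff dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How large can a compact set appear under magnification?
If the centre of magnification may move, the answer is the Assouad dimension \cite{Fur,KOR}.
If the centre is fixed, the answer depends on the point, and one would like to know which values occur and how often.

Käenmäki and Rutar raised this question for invariant sets in \cite{KR1} and studied it for self-affine carpets in \cite{KR}.
For Gatzouras--Lalley carpets they expressed the size of the tangents at a point through the vertical slice at that point.
Their argument combines a regularity theory for non-autonomous self-similar sets \cite{KR2} with a series of covering lemmas for approximate squares.

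The purpose of this paper is to give a simpler proof.
To each column of the carpet we attach the sum of the $t$-th powers of the heights of its rectangles.
Everything is then decided by whether the products of these sums stay bounded along the subwords of a coding.
This description also shows that one assertion of the main theorem of \cite{KR} is false, and it yields the correct statement.

\subsection{Assouad dimensions}
Balls are closed, and $N_r(E)$ is the least number of balls of radius $r$ needed to cover $E$.
Let $K\subset\R^d$ be compact and let $x\in K$.
A \emph{tangent} of $K$ at $x$ is a limit, in the Hausdorff metric, of sets $R_j^{-1}(K-x)\cap B(0,1)$ with $R_j\to0$.
We write $\Tan(K,x)$ for the family of these limits.

The \emph{pointwise Assouad dimension} $\dimA(K,x)$, introduced in \cite{KR1}, is the infimum of the $\alpha\geq0$ for which there are $C,\rho>0$ with
\[
    N_r(K\cap B(x,R))\leq C(R/r)^\alpha\qquad\text{for all }0<r\leq R<\rho.
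\]
Requiring $\rho=1$ and a single $C$ for all $x\in K$ gives the \emph{Assouad dimension} $\dimA K$.
Hausdorff, box and upper box dimensions are denoted by $\dimH$, $\dimB$ and $\dimuB$.

\subsection{Main results}
The carpets of Gatzouras--Lalley \cite{LG} and Barański \cite{Bar} are defined in \S\ref{ss:carpets}.
Let $\eta$ be the projection onto the horizontal axis, and let $\ell_x$ be the vertical line through $x$.
Two numbers are attached to a probability vector $\bp$ on the maps of a Gatzouras--Lalley carpet: the dimension $D(\bp)$ of the associated self-affine measure, and the dimension $t(\bp)$ of a typical vertical slice.
We use only their explicit definitions, \eqref{e:D} and \eqref{e:Lambda}.

\begin{itheorem}\label{t:A}
Let $K$ be a Gatzouras--Lalley carpet and let $s=\dimB\eta(K)$.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item\label{i:null} $\mathcal{H}^{\dimH K}\bigl(\{x\in K:\dimA(K,x)\neq\dimA K\}\bigr)=0$.
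    \item\label{i:level} If $\dimB K\leq\alpha\leq\dimA K$, then
    \[
        \dimH\{x\in K:\dimA(K,x)=\alpha\}=\max\{D(\bp):s+t(\bp)\leq\alpha\}.
    \]
\end{enumerate}
If $\eta(K)$ satisfies the strong separation condition, then for every $x\in K$,
\begin{enumerate}[label=\textup{(\roman*)},start=3]
    \item\label{i:tan} $\max\{\dimH F:F\in\Tan(K,x)\}=s+\dimA(\ell_x\cap K)$,
    \item\label{i:point} $\dimA(K,x)=\max\{\dimB K,\;s+\dimA(\ell_x\cap K)\}$.
\end{enumerate}
\end{itheorem}

Parts \ref{i:null}, \ref{i:tan} and \ref{i:point} are exactly as in \cite[Theorem~A]{KR}.
In place of \ref{i:level}, that theorem asserts that
\begin{equation}\label{e:false}
    \dimH\{x\in K:\dimA(K,x)=\alpha\}=\dimH K
\end{equation}
for every $\alpha\in[\dimB K,\dimA K]$.
We do not prove this assertion, because it is false.
Since $\dimH K=\max D$, part \ref{i:level} shows that \eqref{e:false} holds for such an $\alpha$ if and only if
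\[
    \alpha\geq\alpha_*:=s+\min\{t(\bp):D(\bp)=\dimH K\}.
\]
The threshold $\alpha_*$ can exceed $\dimB K$.
In the following example, $h(u)=-u\log u-(1-u)\log(1-u)$.

\begin{proposition}\label{p:counter}
Let $K$ be the carpet generated by the five maps
\[
    (\xi,y)\mapsto\Bigl(\frac{\xi}{3},\frac{y+j}{4}\Bigr)\quad(j=0,1,2,3),
    \qquad
    (\xi,y)\mapsto\Bigl(\frac{\xi+2}{3},\frac{y}{4}\Bigr).
\]
Then $s=\log_32$, $\dimB K=s+\log_4(5/2)$ and $\dimA K=s+1$.
Whenever $\log_4(5/2)\leq u<3/4$,
\[
    \dimH\{x\in K:\dimA(K,x)=s+u\}=u+\frac{h(u)}{\log3}<\log_34=\dimH K.
\]
\end{proposition}

Here $\log_4(5/2)=0.6609\ldots$, so we may take $u=2/3$.
That level set has dimension $1.2460\ldots$, whereas $\dimH K=1.2618\ldots$.
Remark~\ref{r:error} identifies the step of \cite{KR} which fails.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=3.4]
    \draw (0,0) rectangle (1,1);
    \foreach \j in {0,1,2,3} {\draw[fill=gray!20] (0,\j/4) rectangle ++(1/3,1/4);}
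    \draw[fill=gray!20] (2/3,0) rectangle ++(1/3,1/4);
    \begin{scope}[shift={(1.4,0)}]
        \draw (0,0) rectangle (1,1);
        \draw[fill=gray!20] (0,0) rectangle ++(1/3,1/2);
        \foreach \i in {1,2} {\draw[fill=gray!20] (\i/3,1/2) rectangle ++(1/3,1/8);}
        \foreach \i in {0,1,2} {\foreach \j in {5,6,7} {\draw[fill=gray!20] (\i/3,\j/8) rectangle ++(1/3,1/8);}}
    \end{scope}
\end{tikzpicture}
\caption{The patterns used for Proposition~\ref{p:counter} (left) and Theorem~\ref{t:B} (right).}
\label{f:patterns}
\end{figure}

The second result of \cite{KR} also has a short proof, which is independent of Theorem~\ref{t:A}.

\begin{itheorem}[{\cite[Theorem~B]{KR}}]\label{t:B}
Some Barański carpet $K$ satisfies
\[
    \dimH\{x\in K:\dimA(K,x)=\dimA K\}<\dimH K.
\]
\end{itheorem}

\subsection{Comparison with earlier work}
The only facts about carpets that we quote are the classical dimension formulas in Proposition~\ref{p:dims}, which are also inputs to \cite{KR}.
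We use no result from \cite{KR1,KR,KR2}.
The proof of Theorem~\ref{t:A} is shorter in three places.
\begin{itemize}
    \item A large tangent comes from a shortest subword with a large product.
    This replaces Furstenberg's theorem on weak tangents and the theory in \cite{KR2}.
    \item Both upper bounds come from one count of horizontal strips against one product measure.
    This replaces the metric trees, the covering lemmas for pseudo-cylinders, and the disc-packing form of the Assouad dimension.
    \item A prescribed value of $\dimA(K,x)$ comes from a greedy choice between two columns.
    This replaces a nested construction of words based on continuity estimates for similarity dimensions.
\end{itemize}

Several ideas are borrowed.
From \cite{KR} we keep the overall plan: find product sets in tangents, prove upper bounds at points which stay away from other columns, cover exceptional points by proper subcarpets, and insert sparse blocks into a homogeneous subsystem.
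The mechanism of Theorem~\ref{t:B}, that the Hausdorff and Assouad dimensions can be governed by different directions, is also theirs.
Product tangents of carpets appear earlier in Mackay \cite{Mac} and Bandt--Käenmäki \cite{BK}, and symbolic slices in Fraser--Rutar \cite{FR}; see Anttila--Rutar \cite{AR} for the global theory of dominated sets.
The dimension formula in Lemma~\ref{l:slice} is known in an equivalent form \cite{LLMX,KR2}, and the choice of a shortest subword is a version of Furstenberg's pigeonholing \cite{Fur} and of the rising sun lemma.
Our weights are those of Lalley and Gatzouras \cite{LG}, and the subsystems with fixed letter frequencies are those of Ferguson--Jordan--Shmerkin \cite{FJS}.

We have not found formula \ref{i:level} in the literature.
Its closest relative is the theorem of Anttila and Suomala \cite{AS} on the pointwise Assouad dimension of self-similar measures, whose proof also uses subwords, fixed frequencies and Moran subsets.
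Reeve \cite{Ree} proved a conditional variational principle for Birkhoff averages on Gatzouras--Lalley carpets.

\subsection{Outline and notation}
Section~\ref{s:prelim} sets up the notation and treats slices.
Section~\ref{s:GL} proves Theorem~\ref{t:A} and Proposition~\ref{p:counter}, and Section~\ref{s:Bar} proves Theorem~\ref{t:B}.

We write $A\lesssim B$ if $A\leq CB$, and $A\approx B$ if also $B\lesssim A$.
The constant $C$ may depend on the carpet and on the point, exponent or subsystem fixed in an argument.
It never depends on the scales or on the words being counted.
We use the mass distribution principle and the inequality $\dimH(E\times E')\geq\dimH E+\dimH E'$ freely; see \cite[Chapters~4 and~7]{Fal}.

\section{Tangents, carpets and symbolic slices}\label{s:prelim}

\subsection{Tangents and pointwise Assouad dimension}
If $F$ is within Hausdorff distance $\varepsilon$ of a set, then doubling the radii in a cover of that set by $\varepsilon$-balls gives a cover of $F$.
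Hence
\begin{equation}\label{e:tan-cover}
    N_{2\varepsilon}(F)\leq\limsup_{R\to0}N_{\varepsilon R}(K\cap B(x,R))\qquad\text{for }F\in\Tan(K,x).
\end{equation}
If $K$ is self-affine, then every set $K\cap B(x,R)$ with $x\in K$ contains an invertible affine image of $K$, and so has the same upper box dimension as $K$.
These two observations give the following bounds from \cite{KR1}:
\begin{equation}\label{e:trivial}
    \max\{\dimuB K,\dimuB F\}\leq\dimA(K,x)\leq\dimA K\qquad\text{for }F\in\Tan(K,x).
\end{equation}

\subsection{Gatzouras--Lalley and Barański carpets}\label{ss:carpets}
Let $\cI$ be a finite set.
For $i\in\cI$ let $T_i(\xi,y)=(f_i(\xi),g_i(y))$, where $f_i$ and $g_i$ are affine maps of $[0,1]$ into itself with slopes $a_i,b_i\in(0,1)$.
Assume that the rectangles $T_i((0,1)^2)$ are pairwise disjoint, and that any two intervals $f_i((0,1))$ are equal or disjoint.
The attractor $K=\bigcup_iT_i(K)$ is a \emph{Gatzouras--Lalley carpet} if $b_i<a_i$ for all $i$.
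It is a \emph{Barański carpet} if any two intervals $g_i((0,1))$ are equal or disjoint.

For a finite word $\wi$, the symbols $T_\wi,f_\wi,g_\wi$ denote compositions, $a_\wi,b_\wi$ denote products, and $[\wi]\subset\cI^\N$ is the cylinder of sequences beginning with $\wi$.
We write $\gamma|_n$ for the first $n$ letters of $\gamma$, $\sigma$ for the shift, and $\pi\colon\cI^\N\to K$ for the coding map.
A \emph{subword} is a finite string of consecutive letters.
For $0<r\leq1$, let $\cW(r)$ consist of the words $\wi$ with $b_\wi\leq r$ which have no proper prefix with this property.
Every sequence has exactly one prefix in $\cW(r)$, and $b_\wi\approx r$ for $\wi\in\cW(r)$.

Until Section~\ref{s:Bar}, $K$ is a Gatzouras--Lalley carpet, and
\[
    \beta=\max_ib_i<1,\qquad\kappa=\max_ib_i/a_i<1.
\]
A \emph{column} is a maximal set of letters sharing the same map $f_i$.
Let $\cC$ be the set of columns, let $\eta(i)$ be the column containing $i$, and extend $\eta$ letter by letter to words and sequences.
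The notation $f_\ww$, $a_\ww$ makes sense for words $\ww$ in the alphabet $\cC$.
The \emph{strong separation condition} for $\eta(K)$ means that the sets $f_c(\eta(K))$, $c\in\cC$, are pairwise disjoint.
For a column $c$ and a column word $\ww=c_1\cdots c_n$, put
\[
    \phi_c(t)=\sum_{i\in c}b_i^t,\qquad\phi_\ww(t)=\phi_{c_1}(t)\cdots\phi_{c_n}(t).
\]
These functions decrease at a definite rate:
\begin{equation}\label{e:decay}
    \phi_\ww(t)\leq\beta^{n(t-t')}\phi_\ww(t')\qquad\text{for }t'\leq t\text{ and }\ww\in\cC^n.
\end{equation}

Let $\bp$ be a probability vector on $\cI$, and let $\eta\bp$ be the induced vector on $\cC$.
Write $H$ for entropy, $\chi_1(\bp)=-\sum_ip_i\log a_i$ and $\chi_2(\bp)=-\sum_ip_i\log b_i$.
Set
\begin{align}
    D(\bp)&=\frac{H(\bp)}{\chi_2(\bp)}+\Bigl(\frac1{\chi_1(\bp)}-\frac1{\chi_2(\bp)}\Bigr)H(\eta\bp),\label{e:D}\\
    \Lambda(\bp,t)&=\sum_ip_i\log\phi_{\eta(i)}(t).\label{e:Lambda}
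\end{align}
Both functions are continuous, and both entropies in \eqref{e:D} have positive coefficients.
We define $t(\bp)$ to be the zero of the strictly decreasing function $\Lambda(\bp,\cdot)$.
Thus $t(\bp)\leq t$ if and only if $\Lambda(\bp,t)\leq0$.

The projection $\eta(K)$ is self-similar and satisfies the open set condition.
Its Hausdorff and box dimensions therefore equal the solution $s$ of $\sum_ca_c^s=1$, and $N_r(\eta(K))\lesssim r^{-s}$ for $r\lesssim1$; see \cite[Chapter~9]{Fal}.
In the next statement, the first two formulas are due to Lalley and Gatzouras and the third to Mackay.

\begin{proposition}[\cite{LG,Mac}]\label{p:dims}
Define $\tB$ and $\tA$ by $\sum_ia_i^sb_i^{\tB}=1$ and $\max_c\phi_c(\tA)=1$.
Then
\[
    \dimH K=\max_{\bp}D(\bp),\qquad\dimB K=s+\tB,\qquad\dimA K=s+\tA.
\]
\end{proposition}

\subsection{Symbolic slices}
Let $\omega\in\cC^\N$.
The \emph{symbolic slice} $K_\omega\subset[0,1]$ is the set of second coordinates of the points $\pi(\gamma)$ with $\eta(\gamma)=\omega$.
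If two sequences share their first $k$ letters, their slices are within Hausdorff distance $\beta^k$.

A word $\wi$ \emph{lies over} $\omega$ if $\eta(\wi)$ is a prefix of $\omega$.
Two distinct words of $\cW(r)$ lying over $\omega$ first differ at letters of the same column, so their intervals $g_\wi((0,1))$ are disjoint.
As these intervals have length $\approx r$,
\begin{equation}\label{e:overlap}
    \#\{\wi\in\cW(r):\wi\text{ lies over }\omega,\ g_\wi([0,1])\cap[y-r,y+r]\neq\varnothing\}\lesssim1\qquad\text{for all }y\in\R.
\end{equation}

The quantity which governs all our results is
\[
    \tau(\omega)=\inf\bigl\{t\geq0:\phi_\ww(t)\text{ is bounded over the subwords }\ww\text{ of }\omega\bigr\}.
\]
Clearly $\tau(\sigma\omega)=\tau(\omega)\leq\tA$.
Let $\nu_{\omega,t}$ be the product measure on $\cI^\N$ under which the $k$-th letter is $i\in\omega_k$ with probability $b_i^t/\phi_{\omega_k}(t)$.
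Then
\begin{equation}\label{e:nu}
    \nu_{\omega,t}[\wi]=b_\wi^t/\phi_{\eta(\wi)}(t)\qquad\text{if $\wi$ lies over $\omega$.}
\end{equation}

\begin{lemma}\label{l:slice}
For every $\omega\in\cC^\N$ we have $\dimA K_\omega=\tau(\omega)$.
Moreover, there are $m_j\to\infty$ such that $\sigma^{m_j}\omega$ converges to a sequence $\omega'$ with $\dimH K_{\omega'}\geq\tau(\omega)$.
\end{lemma}

\begin{proof}
Write $\tau=\tau(\omega)$.
Let $t>\tau$ and $0<r\leq R\leq1$.
If $\wi\in\cW(r)$ lies over $\omega$ and extends $\wu\in\cW(R)$, then $\nu_{\omega,t}[\wi]\gtrsim(r/R)^t\nu_{\omega,t}[\wu]$ by \eqref{e:nu}.
So each $\wu$ has $\lesssim(R/r)^t$ such extensions, and \eqref{e:overlap} at scale $R$ gives $\dimA K_\omega\leq t$.
Hence $\dimA K_\omega\leq\tau$.

We next find $\omega'$.
If $\tau=0$, any limit point of $(\sigma^m\omega)$ will do.
Otherwise take $\theta_j\in(0,\tau)$ with $\theta_j\to\tau$.
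Since $\theta_j<\tau(\sigma^j\omega)$, there is a subword $\ww_j$ of $\sigma^j\omega$ with $\phi_{\ww_j}(\theta_j)\geq j$; choose a shortest one.
Every prefix $\wv$ of $\ww_j$ satisfies $\phi_\wv(\theta_j)\geq1$, since otherwise we could delete $\wv$.
The length of $\ww_j$ tends to infinity because $\phi_c(\theta_j)\leq\#\cI$.
Choose $m_j\geq j$ so that $\sigma^{m_j}\omega$ begins with $\ww_j$, and pass to a subsequence along which $\sigma^{m_j}\omega\to\omega'$.
In the limit, $\phi_{\omega'|_k}(\tau)\geq1$ for every $k$, so $\nu_{\omega',\tau}[\wi]\leq b_\wi^\tau$ for every $\wi$.
By \eqref{e:overlap}, the image of $\nu_{\omega',\tau}$ on $K_{\omega'}$ gives mass $\lesssim r^\tau$ to intervals of length $2r$.
Thus $\dimH K_{\omega'}\geq\tau$.

Finally, let $t>\dimA K_\omega$.
If $\wu$ has length $m$ and lies over $\omega$, then $g_\wu(K_{\sigma^m\omega})$ is a subset of $K_\omega$ of diameter at most $b_\wu$.
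Therefore $N_r(K_{\sigma^m\omega})\lesssim r^{-t}$ for $0<r\leq1$, uniformly in $m$.
This bound passes to the Hausdorff limit $K_{\omega'}$, so $\tau\leq\dimH K_{\omega'}\leq t$.
\end{proof}

\section{Tangents and level sets of Gatzouras--Lalley carpets}\label{s:GL}

We first bound the tangents and the pointwise Assouad dimension in terms of $\tau$, which gives parts \ref{i:tan} and \ref{i:point} of Theorem~\ref{t:A}.
Parts \ref{i:null} and \ref{i:level} then reduce to statements about $\tau$.

\subsection{Large tangents}
The lower bound needs no separation.

\begin{proposition}\label{p:lower}
Let $x=\pi(\gamma)$ and $\omega=\eta(\gamma)$.
Then some $F\in\Tan(K,x)$ has $\dimH F\geq s+\tau(\omega)$.
In particular, $\dimA(K,x)\geq s+\max\{\tB,\tau(\omega)\}$.
\end{proposition}

\begin{proof}
Take $m_j$ and $\omega'$ from Lemma~\ref{l:slice}.
For $m=m_j$, put $R=b_{\gamma|_m}$ and let $n$ be minimal with $a_{\gamma|_n}\leq R$.
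Then $a_{\gamma|_n}\approx R$.
Since $a_{\gamma|_n}/a_{\gamma|_m}\leq\kappa^m$, we have $n-m\to\infty$ as $j\to\infty$.
So the largest $k\leq n-m$ with $(\sigma^m\omega)|_k=\omega'|_k$ also tends to infinity.
Consider the product set
\[
    P_j=f_{\gamma|_n}(\eta(K))\times g_{\gamma|_m}(K_{\omega'})\subset B(x,\sqrt2R).
\]

Let $\xi\in\eta(K)$ and $y\in K_{\omega'}$.
Choose a word $\wi$ of length $k$ over $\omega'$ with $y\in g_\wi([0,1])$, and extend $\gamma|_m\wi$ to a word $\wj$ of length $n$ over $\omega$.
The set $T_\wj(K)\subset K$ contains a point with first coordinate $f_{\gamma|_n}(\xi)$, and the second coordinate of this point is within $\beta^kR$ of $g_{\gamma|_m}(y)$.
So for large $j$, every point of $P_j$ is within $\beta^kR$ of $K\cap B(x,2R)$.

Along a subsequence, $(2R)^{-1}(K-x)\cap B(0,1)$ converges to a tangent $F$, and $(2R)^{-1}(P_j-x)$ converges to an invertible affine image of $\eta(K)\times K_{\omega'}$.
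This image lies in $F$, so $\dimH F\geq s+\tau(\omega)$.
The last claim follows from \eqref{e:trivial}.
\end{proof}

\subsection{Upper bounds at separated points}
We use a variant of the regular points of \cite{KR}.
Call $\gamma\in\cI^\N$ \emph{separated} if there is $\delta\in(0,1)$ such that, for all $n\geq0$ and $\gamma'\in\cI^\N$,
\[
    |\pi(\gamma')-\pi(\gamma)|\leq\delta a_{\gamma|_n}\quad\Longrightarrow\quad\eta(\gamma'|_n)=\eta(\gamma|_n).
\]

\begin{lemma}\label{l:sep}
A sequence $\gamma$ is separated if $\eta(K)$ satisfies the strong separation condition, or if the constant subwords of $\eta(\gamma)$ have bounded length.
\end{lemma}

\begin{proof}
In the first case, take $\delta$ smaller than all distances between distinct sets $f_c(\eta(K))$.
If $\eta(\gamma')$ and $\eta(\gamma)$ first differ in position $k\leq n$, then $|\pi(\gamma')-\pi(\gamma)|>\delta a_{\gamma|_{k-1}}\geq\delta a_{\gamma|_n}$.

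In the second case, suppose that no subword of length $L$ is constant.
The interval $f_\ww([0,1])$ contains $0$ only if every letter of $\ww$ fixes $0$, and at most one column does so.
The same holds for $1$.
So there is $\delta>0$ with $f_\ww([0,1])\subset(\delta,1-\delta)$ for all non-constant $\ww\in\cC^L$.
The first coordinate of $\pi(\gamma)$ is then more than $\delta a_{\gamma|_n}$ away from the complement of $f_{\gamma|_n}((0,1))$.
This complement contains $f_\wv([0,1])$ for every $\wv\in\cC^n$ other than $\eta(\gamma|_n)$.
\end{proof}

To cover a ball, we cut it into horizontal strips and show that the covering number of each strip is at most a fixed multiple of its mass.

\begin{proposition}\label{p:upper}
Let $\gamma$ be separated, $x=\pi(\gamma)$ and $\omega=\eta(\gamma)$.
Then $\dimA(K,x)=s+\max\{\tB,\tau(\omega)\}$, and $\dimuB F\leq s+\tau(\omega)$ for every $F\in\Tan(K,x)$.
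\end{proposition}

\begin{proof}
Fix $t>\tau(\omega)$.
Given a small $R>0$, let $n$ be maximal with $\delta a_{\omega|_n}\geq R$.
Then $a_{\omega|_n}\approx R$, and
\[
    K\cap B(x,R)\subset\pi(\Omega),\qquad\text{where }\Omega=\{\gamma':\eta(\gamma'|_n)=\omega|_n\}.
\]
Every $\gamma'\in\Omega$ has $b_{\gamma'|_n}\leq r_0:=\kappa^na_{\omega|_n}$.
Note that $r_0/R\to0$ as $R\to0$; we assume that $r_0\leq R$.
We claim that, for $0<r\leq R$,
\begin{equation}\label{e:claim}
    N_r(K\cap B(x,R))\lesssim(R/r)^{s+t}\qquad\text{if $t\geq\tB$ or $r\geq r_0$.}
\end{equation}

Let $\mu$ be the product measure on $\Omega$ under which the first $n$ letters are distributed as under $\nu_{\omega,t}$, and each later letter equals $i$ with probability $a_i^sb_i^{\tB}$.
If $\pi(\gamma')\in B(x,R)$, then the prefix $\wu\in\cW(R)$ of $\gamma'$ has length at most $n$, so it lies over $\omega$.
By \eqref{e:overlap}, only $\lesssim1$ words $\wu$ arise in this way.
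Fix one of them.

Let $\wi=i_1\cdots i_k\in\cW(r)$ extend $\wu$, with $[\wi]\cap\Omega\neq\varnothing$.
Put $\lambda=a_{i_{n+1}}\cdots a_{i_k}$, where $\lambda=1$ if $k\leq n$.
The strip $\pi([\wi]\cap\Omega)$ has height at most $r$, and its projection is a copy of $\eta(K)$ scaled by $\lambda a_{\omega|_n}$.
This factor is at least $R$ if $k\leq n$, and equals $a_\wi\geq b_\wi$ otherwise, so it is $\gtrsim r$.
Hence
\[
    N_r\bigl(\pi([\wi]\cap\Omega)\bigr)\lesssim\lambda^s(R/r)^s.
\]
On the other hand,
\[
    \mu[\wi]/\mu[\wu]\gtrsim\lambda^s(b_\wi/b_\wu)^t\approx\lambda^s(r/R)^t.
\]
Indeed, a letter $i$ in a position $l\leq n$ contributes the factor $b_i^t/\phi_{\omega_l}(t)$, and the product of these denominators is bounded since $t>\tau(\omega)$.
A later letter contributes $a_i^sb_i^{\tB}$, which is at least $a_i^sb_i^t$ if $t\geq\tB$.
If $r\geq r_0$, there are no later letters.
Combining the two estimates,
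\[
    N_r\bigl(\pi([\wi]\cap\Omega)\bigr)\lesssim(R/r)^{s+t}\,\mu[\wi]/\mu[\wu].
\]
The cylinders $[\wi]$ are disjoint subsets of $[\wu]$, so summing over $\wi$ and then over $\wu$ proves \eqref{e:claim}.

The case $t\geq\tB$ gives $\dimA(K,x)\leq s+\max\{\tB,\tau(\omega)\}$, and Proposition~\ref{p:lower} gives equality.
For fixed $\varepsilon\in(0,1)$, the case $r\geq r_0$ applies to $r=\varepsilon R$ once $R$ is small.
So \eqref{e:tan-cover} gives $N_{2\varepsilon}(F)\lesssim\varepsilon^{-s-t}$ for every $F\in\Tan(K,x)$ and every $t>\tau(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}\,\ref{i:tan} and \ref{i:point}]
Write $x=\pi(\gamma)$ and $\omega=\eta(\gamma)$.
By strong separation, $\omega$ is the only column sequence coding $\eta(x)$.
Thus $\ell_x\cap K=\{\eta(x)\}\times K_\omega$, which has Assouad dimension $\tau(\omega)$ by Lemma~\ref{l:slice}.
Since $\gamma$ is separated, Propositions~\ref{p:lower} and~\ref{p:upper} give both formulas.
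\end{proof}

\subsection{Dimensions of level sets}
For $\cJ\subset\cI^L$, write $K_\cJ=\pi(\cJ^\N)$.
If $\cJ$ is non-empty, this is a Gatzouras--Lalley carpet with columns indexed by $\eta(\cJ)$.
Its Hausdorff dimension is therefore the maximum of $D(\bq)$ over the probability vectors $\bq$ on $\cI^L$ supported in $\cJ$, where $D$ is defined by \eqref{e:D} for the iterated system.
Put
\[
    \cJ(L,t)=\{\wi\in\cI^L:\phi_{\eta(\wi)}(t)\leq1\},\qquad\Delta(t)=\max\{D(\bp):\Lambda(\bp,t)\leq0\}.
\]
If $t\geq\tB$, then
\begin{equation}\label{e:mean}
    \sum_ca_c^s\phi_c(t)\leq1=\sum_ca_c^s,
\end{equation}
so some column has $\phi_c(t)\leq1$ and $\Delta(t)$ is well defined.
Part \ref{i:level} says that the level set at $\alpha=s+t$ has dimension $\Delta(t)$.

Suppose that $\dimA(K,\pi(\gamma))<s+t$.
Then $\tau(\eta(\gamma))<t$ by Proposition~\ref{p:lower}.
By \eqref{e:decay}, all sufficiently long subwords $\ww$ of $\eta(\gamma)$ satisfy $\phi_\ww(t)\leq1$.
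Therefore
\begin{equation}\label{e:cover}
    \{x\in K:\dimA(K,x)<s+t\}\subset\bigcup_{L\geq1}K_{\cJ(L,t)}.
\end{equation}

\begin{lemma}\label{l:sub}
If $\cJ\subsetneq\cI^L$, then $\dimH K_\cJ<\dimH K$ or $K_\cJ=\varnothing$.
If $t\geq\tB$, then $\dimH K_{\cJ(L,t)}\leq\Delta(t)$.
\end{lemma}

\begin{proof}
Let $\bq$ maximize $D$ among the vectors supported in $\cJ$.
Multiply $\bq$ by $1-\varepsilon$ and give mass $\varepsilon$ to a word outside $\cJ$.
Then $H(\bq)$ increases by $\varepsilon\log(1/\varepsilon)+O(\varepsilon)$, while $H(\eta\bq)$ decreases by at most $O(\varepsilon)$ by concavity, and $\chi_1,\chi_2$ change by $O(\varepsilon)$.
So $D$ strictly increases for small $\varepsilon$.
Since $K_{\cI^L}=K$, this proves the first claim.

Now let $\bq$ be supported in $\cJ(L,t)$, and let $\bp$ be the average of its $L$ marginals on $\cI$.
By linearity, $\chi_j(\bq)=L\chi_j(\bp)$ for $j=1,2$, and
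\[
    L\Lambda(\bp,t)=\sum_\wi q_\wi\log\phi_{\eta(\wi)}(t)\leq0.
\]
Subadditivity and concavity of entropy give $H(\bq)\leq LH(\bp)$ and $H(\eta\bq)\leq LH(\eta\bp)$.
Hence $D(\bq)\leq D(\bp)\leq\Delta(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}\,\ref{i:null}]
By \eqref{e:trivial} and \eqref{e:cover}, the exceptional set is covered by the countably many sets $K_{\cJ(L,t)}$ with $t<\tA$ rational.
For such $t$ some column $c$ has $\phi_c(t)>1$, so $\cJ(L,t)\neq\cI^L$.
By Lemma~\ref{l:sub}, each of these sets is $\mathcal{H}^{\dimH K}$-null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}\,\ref{i:level}]
Write $\alpha=s+t$ with $\tB\leq t\leq\tA$, and let $E=\{x\in K:\dimA(K,x)=\alpha\}$.
By \eqref{e:cover} and Lemma~\ref{l:sub}, $\dimH E\leq\Delta(t')$ for all $t'>t$.
Compactness and continuity give $\Delta(t')\to\Delta(t)$ as $t'\downarrow t$, so $\dimH E\leq\Delta(t)$.

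We turn to the lower bound.
If $\phi_c(t)=1$ for every column, then $\tB=\tA$, so $E=K$ by \eqref{e:trivial} and we are done.
Otherwise \eqref{e:mean} provides a column $c^-$ with $\phi_{c^-}(t)<1$.
Fix also a column $c^+$ with $\phi_{c^+}(\tA)=1$.
Then $\phi_{c^+}(t)\geq1$, and this inequality is strict if $t<\tA$.

Any vector with $\Lambda(\bp,t)\leq0$ can be moved slightly towards a letter of $c^-$ to make the inequality strict.
It therefore suffices to prove $\dimH E\geq D(\bp)$ when $\Lambda(\bp,t)<0$ and $\bp$ has positive rational entries.

\smallskip
\emph{Step 1: the construction.}
Define $\zeta\in\cC^\N$ greedily: let $\zeta_{k+1}=c^+$ if $\phi_{\zeta|_k}(t)\leq1$, and $\zeta_{k+1}=c^-$ otherwise.
By induction, $\phi_{c^-}(t)\leq\phi_{\zeta|_k}(t)\leq\phi_{c^+}(t)$ for all $k\geq0$.
Taking quotients,
\begin{equation}\label{e:greedy}
    \phi_\ww(t)\approx1\qquad\text{for all subwords $\ww$ of $\zeta$.}
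\end{equation}

Choose $L$ so that $L\bp$ has integer entries.
Let $\cJ\subset\cI^L$ consist of the words in which each letter $i$ occurs exactly $Lp_i$ times.
Every $\wj\in\cJ$ uses every column and satisfies
\[
    a_\wj=e^{-L\chi_1(\bp)},\qquad b_\wj=e^{-L\chi_2(\bp)},\qquad\phi_{\eta(\wj)}(t)=e^{L\Lambda(\bp,t)}\leq1.
\]
The $U=\#\eta(\cJ)$ column words are permutations of one another, so each has the same number $V$ of preimages in $\cJ$.
By Stirling's formula,
\begin{equation}\label{e:stirling}
    L^{-1}\log U\to H(\eta\bp)\quad\text{and}\quad L^{-1}\log(UV)\to H(\bp)\qquad\text{as }L\to\infty.
\end{equation}

Fix a set $Z=\{z_1<z_2<\cdots\}\subset\N$ of density zero which contains arbitrarily long intervals.
Let $\cJ_k=\cJ$ for $k\notin Z$, and let $\cJ_{z_l}$ consist of a single letter from the column $\zeta_l$.
Let $\Gamma$ be the set of concatenations $\wj_1\wj_2\cdots$ of \emph{blocks} $\wj_k\in\cJ_k$.

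\smallskip
\emph{Step 2: $\pi(\Gamma)\subset E$.}
Let $\gamma\in\Gamma$ and $\omega=\eta(\gamma)$.
Apart from fewer than $2L$ letters at its ends, a subword $\ww$ of $\omega$ comes from whole blocks.
Each block from $\cJ$ contributes a factor at most $1$ to $\phi_\ww(t)$, and the remaining blocks together spell a subword of $\zeta$.
So $\phi_\ww(t)\lesssim1$ by \eqref{e:greedy}, and $\tau(\omega)\leq t$.
Since $\omega$ contains arbitrarily long subwords of $\zeta$, \eqref{e:decay} and \eqref{e:greedy} show that $\tau(\omega)=t$.

If $t=\tA$, then $\pi(\gamma)\in E$ by Proposition~\ref{p:lower} and \eqref{e:trivial}.
If $t<\tA$, then $\phi_{c^\pm}(t)\neq1$, so \eqref{e:greedy} bounds the length of the constant subwords of $\zeta$.
A constant subword of $\omega$ contains no whole block from $\cJ$, so its length is bounded too.
Thus $\gamma$ is separated by Lemma~\ref{l:sep}, and $\pi(\gamma)\in E$ by Proposition~\ref{p:upper}.

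\smallskip
\emph{Step 3: the dimension of $\pi(\Gamma)$.}
Choose the blocks independently and uniformly.
For small $r$, let $m$ and $n$ be minimal with $b_{\wj_1\cdots\wj_m}\leq r$ and $a_{\wj_1\cdots\wj_n}\leq r$.
These integers do not depend on the blocks chosen, and $m\leq n$.
Since $Z$ has density zero,
\[
    m\sim\frac{\log(1/r)}{L\chi_2(\bp)},\qquad n\sim\frac{\log(1/r)}{L\chi_1(\bp)}\qquad\text{as }r\to0.
\]
Prescribing $\wj_1,\ldots,\wj_m$ and $\eta(\wj_{m+1}),\ldots,\eta(\wj_n)$ defines an event of probability $U^{-n+o(n)}V^{-m+o(m)}$.
On this event, $\pi(\gamma)$ lies in the rectangle $f_{\wj_1\cdots\wj_n}([0,1])\times g_{\wj_1\cdots\wj_m}([0,1])$, both of whose sides are $\approx r$.
Different prescriptions give rectangles with disjoint interiors, so a ball of radius $r$ meets $\lesssim1$ of them.
By the mass distribution principle,
\[
    \dimH E\geq\dimH\pi(\Gamma)\geq\frac{\log U}{L\chi_1(\bp)}+\frac{\log V}{L\chi_2(\bp)}.
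\]
By \eqref{e:stirling}, the right-hand side tends to $D(\bp)$ as $L\to\infty$.
\end{proof}

\subsection{A carpet with small level sets}

\begin{proof}[Proof of Proposition~\ref{p:counter}]
The projection is the middle-thirds Cantor set, so $3^{-s}=1/2$.
The left and right columns have $\phi_c(t)=4^{1-t}$ and $\phi_c(t)=4^{-t}$ respectively.
Thus $\tA=1$ and $\tB=\log_4(5/2)$.

Suppose that $\bp$ gives mass $v$ to the left column.
Then $\Lambda(\bp,t)=(v-t)\log4$, so $t(\bp)=v$.
Also $H(\eta\bp)=h(v)$ and $H(\bp)\leq h(v)+v\log4$, so
\[
    D(\bp)\leq v+\frac{h(v)}{\log3},
\]
with equality when $\bp$ is uniform on the left column.
The right-hand side is strictly concave in $v$ and attains its maximum $\log_34$ at $v=3/4$.
Proposition~\ref{p:dims} and Theorem~\ref{t:A}\,\ref{i:level} now give all the claims.
\end{proof}

\begin{remark}\label{r:error}
The proof of \eqref{e:false} in \cite[\S3.5]{KR} relies on the proposition in \cite[\S3.1.3]{KR}.
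That proposition claims, for each $\varepsilon>0$, a subsystem $\cJ\subset\cI^L$ with equally many maps in each of its columns such that
\[
    \dimH K_\cJ\geq\dimH K-\varepsilon\qquad\text{and}\qquad\dimB\eta(K_\cJ)\geq s-\varepsilon.
\]
For the carpet above and small $\varepsilon$, these two inequalities are incompatible.
If every word in $\eta(\cJ)$ uses the left column at least $3L/5$ times, then $\#\eta(\cJ)\leq e^{Lh(3/5)}$, so $\dimB\eta(K_\cJ)\leq h(3/5)/\log3<s$.
Otherwise one column of $\cJ$, and hence every column, has at most $4^{3L/5}$ maps.
In that case $\dimH K_\cJ\leq s+3/5<\log_34$.
\end{remark}

\section{A Barański carpet with few large tangents}\label{s:Bar}

We choose a carpet of Assouad dimension $2$.
An area estimate is then enough to show that a point has smaller pointwise Assouad dimension.

\begin{proof}[Proof of Theorem~\ref{t:B}]
Divide the unit square into three columns of width $1/3$ and five rows of heights $\frac12,\frac18,\frac18,\frac18,\frac18$, from bottom to top.
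Keep the left cell of the first row, the other two cells of the second row, and all cells of the top three rows; see Figure~\ref{f:patterns}.
Let $K$ be the resulting Barański carpet, and write $Q_\wi=T_\wi([0,1]^2)$.
The top three rows generate the product of $[0,1]$ with a self-similar set of dimension $\log_83$, so
\[
    \dimH K\geq1+\log_83>3/2.
\]

\emph{Step 1: $\dimA K=2$.}
Let $e$ be the letter of height $1/2$.
Given $k$, choose $m$ with $2^{-m}8^{-k}\geq3^{-m}$.
As $\wj$ runs over the $3^k$ words of length $k$ with letters in the top row, the rectangles $Q_{e^m\wj}$ stand side by side.
Each has width $3^{-m-k}$ and height at least $3^{-m}$.
Since every row is occupied, $K$ meets each of these rectangles at every height.
So there is a square of side $3^{-m}$ all of whose points are within $3^{-m-k}$ of $K$.
As $k$ is arbitrary, $\dimA K=2$.

\smallskip
\emph{Step 2: an exceptional set.}
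Call a word $\wi$ \emph{tall} if $b_\wi>a_\wi$.
Let $G$ be the set of points which lie in the closed $8b_\wi$-neighbourhood of $Q_\wi$ for infinitely many tall words $\wi$.
These neighbourhoods have diameter $\lesssim b_\wi$.
Since
\[
    \sum_{i\in\cI}b_i^{3/2}=2^{-3/2}+11\cdot8^{-3/2}=\frac{19}{\sqrt{512}}<1,
\]
the sum of $b_\wi^{3/2}$ over all words converges.
Hence $\dimH G\leq3/2$.

\smallskip
\emph{Step 3: points outside $G$.}
Let $x\in K\setminus G$, and consider the words $\wu\in\cW(R)$ for which $Q_\wu$ meets $B(x,R)$.
They satisfy $R/8<b_\wu\leq R$, so none of them is tall once $R$ is small.
Their rectangles then have both sides at least $R/8$ and disjoint interiors, so there are $\lesssim1$ of them.

Let $k\geq0$ and $r=8^{-k}R$.
Let $A$ be the union of the rectangles $Q_{\wu\wj}$ over these $\wu$ and all $\wj\in\cI^k$, so that $K\cap B(x,R)\subset A$.
The heights in each column of the pattern sum to at most $7/8$.
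Hence all but finitely many vertical lines meet $A$ in length $\lesssim(7/8)^kR$, and $A\cap B(x,2R)$ has area $\lesssim(7/8)^kR^2$.
On the other hand, each $Q_{\wu\wj}$ has both sides at least $r/8$, so $A\cap B(z,r/2)$ has area $\gtrsim r^2$ for every $z\in A$.
Applying this to a maximal subset of $K\cap B(x,R)$ with mutual distances greater than $r$, we obtain
\[
    N_r(K\cap B(x,R))\lesssim(7/8)^k(R/r)^2=56^k.
\]
Therefore $\dimA(K,x)\leq\log_856<2$.

It follows that $\{x\in K:\dimA(K,x)=\dimA K\}\subset G$, and $\dimH G\leq3/2<\dimH K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
R.~Anttila and A.~Rutar,
\emph{Fibre stability for dominated self-affine sets},
arXiv:2412.06579.

\bibitem{AS}
R.~Anttila and V.~Suomala,
\emph{Multifractal analysis for the pointwise Assouad dimension of self-similar measures},
arXiv:2401.03953.

\bibitem{BK}
C.~Bandt and A.~Käenmäki,
\emph{Local structure of self-affine sets},
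Ergodic Theory Dynam. Systems \textbf{33} (2013), 1326--1337.

\bibitem{Bar}
K.~Barański,
\emph{Hausdorff dimension of the limit sets of some planar geometric constructions},
Adv. Math. \textbf{210} (2007), 215--245.

\bibitem{Fal}
K.~Falconer,
\emph{Fractal geometry: mathematical foundations and applications},
2nd ed., Wiley, 2003.

\bibitem{FJS}
A.~Ferguson, T.~Jordan and P.~Shmerkin,
\emph{The Hausdorff dimension of the projections of self-affine carpets},
Fund. Math. \textbf{209} (2010), 193--213.

\bibitem{FR}
J.~M.~Fraser and A.~Rutar,
\emph{Assouad-type dimensions of overlapping self-affine sets},
Ann. Fenn. Math. \textbf{49} (2024), 3--21.

\bibitem{Fur}
H.~Furstenberg,
\emph{Ergodic fractal measures and dimension conservation},
Ergodic Theory Dynam. Systems \textbf{28} (2008), 405--422.

\bibitem{KOR}
A.~Käenmäki, T.~Ojala and E.~Rossi,
\emph{Rigidity of quasisymmetric mappings on self-affine carpets},
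Int. Math. Res. Not. (2018), 3769--3799.

\bibitem{KR1}
A.~Käenmäki and A.~Rutar,
\emph{Tangents of invariant sets},
arXiv:2309.11971.

\bibitem{KR}
A.~Käenmäki and A.~Rutar,
\emph{Tangents and slices of self-affine carpets},
arXiv:2410.19404.

\bibitem{KR2}
A.~Käenmäki and A.~Rutar,
\emph{Regularity of non-autonomous self-similar sets},
Math. Proc. Cambridge Philos. Soc. \textbf{179} (2025), 623--648.

\bibitem{LG}
S.~P.~Lalley and D.~Gatzouras,
\emph{Hausdorff and box dimensions of certain self-affine fractals},
Indiana Univ. Math. J. \textbf{41} (1992), 533--568.

\bibitem{LLMX}
W.~Li, W.~Li, J.~Miao and L.~Xi,
\emph{Assouad dimensions of Moran sets and Cantor-like sets},
Front. Math. China \textbf{11} (2016), 705--722.

\bibitem{Mac}
J.~M.~Mackay,
\emph{Assouad dimension of self-affine carpets},
Conform. Geom. Dyn. \textbf{15} (2011), 177--187.

\bibitem{Ree}
H.~W.~J.~Reeve,
\emph{Multifractal analysis for Birkhoff averages on Lalley--Gatzouras repellers},
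Fund. Math. \textbf{212} (2011), 71--93.

\end{thebibliography}

\end{document}
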